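\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand\bz{\bar\zeta}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Stein fillings in high dimensions by exchanging handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bowden, Crowley and Stipsicz that a closed almost contact manifold of dimension at least five is Stein fillable exactly when a certain bordism class vanishes. Each unwanted handle of a null-bordism is exchanged for a single handle of permitted index. This move needs only general position and handle cancellation, and it replaces both surgery below the middle dimension and Wall's theorem on geometric connectivity.
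\end{abstract}

\section{Introduction}

By Eliashberg's theorem \cite{El,CE}, a compact almost complex manifold of dimension $2q+2\geq 6$ can be made into a Stein domain if it is built from handles of index at most $q+1$. Which almost contact manifolds have Stein fillings is therefore a question of differential topology. Following work of Geiges \cite{Ge}, it was answered by Bowden, Crowley and Stipsicz \cite{BCS} in terms of bordism.

To state their answer, let $\varphi$ be an almost contact structure on a closed $(2q+1)$-manifold $M$, and let $\zeta\colon M\to BU$ be the induced complex structure on the stable normal bundle. Consider the Postnikov factorisation
\[ M\xrightarrow{\ \bz\ } B^{q-1}_\zeta\xrightarrow{\ \eta^{q-1}_\zeta\ } BU \]
of $\zeta$. Here $\bz$ is a $q$-equivalence, that is, it is bijective on $\pi_j$ for $j<q$ and onto on $\pi_q$. The fibration $\eta^{q-1}_\zeta$ is injective on $\pi_q$ and bijective on $\pi_j$ for $j>q$. The lift $\bz$ gives $M$ a class in the bordism theory of this fibration.

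\begin{Theorem}[{\cite[Theorem 1.2]{BCS}}]\label{thm:main}
Let $q\geq 2$. The almost contact manifold $(M,\varphi)$ has a Stein filling if and only if $[M,\bz]=0$ in $\Omega_{2q+1}(B^{q-1}_\zeta;\eta^{q-1}_\zeta)$.
\end{Theorem}

\noindent (We prove the expanded form of this result, Theorem~\ref{thm:filling}. The filling induces the homotopy class of $\varphi$ itself, and not only its stable class.)

The proof in \cite{BCS}, which is the only one we know of, turns a null-bordism $W$ into a filling in three stages. First, surgery below the middle dimension \cite{Kr} makes the map from $W$ to $B^{q-1}_\zeta$ highly connected. This needs finite generation of relative homotopy groups over the group ring. Second, Wall's theorem \cite{Wall} converts connectivity into a handle decomposition. Third, the almost contact structure is corrected by means of the Stein fillable structures on spheres obtained from \cite{Mo,Sa,Ge,DG}.

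We replace the first two stages by one move. Build $W$ from $M$ by attaching handles, and suppose that the first has index $k\leq q$. The hypothesis on $\bz$ provides a $(k+1)$-handle, outside $W$, which cancels it. This new handle leads from the next level of $W$ back to $M$. Turned upside down, it can take the place of the first handle, and its index is then $2q+1-k\geq q+1$. Repeating the move removes all handles of index at most $q$. The induction only counts handles: it uses no fundamental groups, no Whitney trick and no finiteness condition on $B^{q-1}_\zeta$.

For the third stage we compare the Euler characteristic of $W$ with its top Chern number, and make them equal by connected sums with two closed manifolds. The homotopy classification of almost contact structures on spheres and the invariants of Brieskorn spheres are not needed. Finally, the converse implication is proved by extending a lift over cells, without the uniqueness theory of Postnikov factorisations used in \cite{BCS}.

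The ingredients have the following sources. Undoing a surgery by a cancelling surgery of the next index is an old device, going back to Wallace \cite{Wa60,Wa62}. It underlies handle trading, and in dimension four it is familiar as the exchange of a dotted circle for a $0$-framed unknot \cite[\S5.4]{GS}. Our observation is that this device alone produces the required handlebody. The criterion in Lemma~\ref{lem:euler} is classical for closed manifolds \cite{Su,Ka}. For $q$ odd, the use of $E_8$-plumbings together with $S^{q+1}\times S^{q+1}$, and the estimate in Lemma~\ref{lem:block}, are due to Ding and Geiges \cite{DG}. We shorten their argument by taking two copies of their manifold, which makes the stable complex structure explicit.

Section~\ref{sec:surgery} contains the topology: the Exchange Lemma and the passage from stable to unstable complex structures. In Section~\ref{sec:stein} we combine these with Eliashberg's theorem.

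\section{Complex surgery, one handle at a time}\label{sec:surgery}

Throughout, $q\geq2$ and $n:=q+1$, so that $M$ has dimension $2q+1=2n-1$. We call a compact $2n$-manifold an \emph{$n$-handlebody} if it is built from handles of index at most $n$. We first find a null-bordism which is an $n$-handlebody, and then make it almost complex.

\subsection{The setting: $B$-manifolds and handles}

Let $\eta\colon B\to BU$ be any fibration, regarded as a stable vector bundle over $B$. A \emph{$B$-structure} on a compact manifold $X$ is a lift to $B$ of its stable normal Gauss map. Equivalently, it is a map $f\colon X\to B$ together with a stable isomorphism of real bundles $\nu_X\cong f^*\eta$. Such a structure makes $X$ stably complex. Two $B$-structures are identified if they are the ends of a $B$-structure on $X\times I$. As usual, $B$-bordisms can be glued and reversed, and $\Omega_*(B;\eta)$ denotes the bordism groups \cite[Chapter II]{St}.

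We use three facts from Morse theory \cite[Theorems 2.5, 4.8 and 5.4]{Mi65}. Every compact bordism has a handle decomposition. The handles can be put in order of increasing index without changing the number of each index. A $k$-handle and a subsequent $(k+1)$-handle \emph{cancel}, that is, together form a product bordism, if the attaching sphere of the second meets the belt sphere of the first transversely in a single point.

We also recall how a single surgery is framed; compare \cite{Mi61,Kr}.

\begin{Lemma}\label{lem:frame}
Let $(N,f)$ be a closed $B$-manifold of dimension $m$, and let $S\subset N$ be an embedded $k$-sphere with $2k<m$ and $f|_S$ null-homotopic. Then a $(k+1)$-handle can be attached to $N\times I$ along $S\times\{1\}$ so that the $B$-structure extends over it.
\end{Lemma}

\begin{proof}
Since $f|_S$ is null-homotopic, $\nu_N|_S$ is stably trivial, and hence so is the normal bundle of $S$ in $N$. This bundle has rank $m-k>k$, so it is trivial. Choose a framing, attach the handle, and extend $f$ over it by the null-homotopy. The obstruction to extending the bundle isomorphism over the core lies in $\pi_k(O)$. Changing the framing by $\alpha\in\pi_k(O(m-k))$ changes the obstruction by the image of $\alpha$, up to sign. As $k<m-k$, the map $\pi_k(O(m-k))\to\pi_k(O)$ is onto, so some framing has no obstruction.
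\end{proof}

\subsection{Exchanging handles}

In this subsection $M$ is a closed $B$-manifold of dimension $2q+1$ whose map to $B$ is a $q$-equivalence. Thus $\pi_k(B,M)=0$ for $k\leq q$.

\begin{Lemma}[Exchange Lemma]\label{lem:exchange}
Let $V$ be a $B$-bordism from $M$ to $N$ consisting of a single handle of index $k\leq q$. Then there is a $B$-bordism $V'$ from $M$ to $N$ consisting of a single handle of index $2q+1-k$.
\end{Lemma}

\begin{proof}
Let $f\colon V\to B$ be the structure map, and identify $M$ with the end of $M\times I$ to which the handle is attached. Write
\[ N=M_0\cup\bigl(D^k\times S^{2q+1-k}\bigr), \]
where $M_0\subset M$ is the complement of the open attaching region. For a point $x\in S^{2q+1-k}$, the disc $D=D^k\times\{x\}\subset N$ has its boundary in $M_0$ and meets the belt sphere $\{0\}\times S^{2q+1-k}$ transversely in one point.

Since $\pi_k(B,M)=0$, there is a map $g\colon D\to M$, equal to the inclusion on $\del D$, such that $f\circ g$ is homotopic to $f|_D$ relative to $\del D$. As $k+(k-1)<2q+1$, we can move $g$ off the attaching sphere, keeping it fixed on $\del D$, and then push it radially into $M_0$. Together, $D$ and $g$ now form a map $S^k\to N$ which is null-homotopic in $B$ and meets the belt sphere transversely in one point. As $2k<2q+1$, a small perturbation gives an embedded sphere $S\subset N$ with both properties. (For $k=0$, the sphere $S$ consists of a point of the new boundary component and a point of $M$ lying over the same component of $B$.)

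Attach a $(k+1)$-handle along $S$ as in Lemma~\ref{lem:frame}. This gives a $B$-bordism $Z$ from $N$ to some $M'$. The handles of $V$ and $Z$ cancel, so $V\cup_N Z\cong M\times I$. The $B$-structure on this product identifies $M'$ with $M$ as a $B$-manifold. Let $V'$ be the reverse of $Z$. It runs from $M$ to $N$, and its one handle has index $(2q+2)-(k+1)=2q+1-k$.
\end{proof}

\begin{Proposition}[Stable filling]\label{prop:stable}
If $[M]=0\in\Omega_{2q+1}(B;\eta)$, then $M$ bounds a $B$-manifold which is an $n$-handlebody.
\end{Proposition}

\begin{proof}
Take a $B$-bordism $W$ from $M$ to $\emptyset$ and decompose it into handles in order of increasing index. If the first handle has index $k\leq q$, write $W=V\cup_N W_1$, where $V$ consists of this handle, and replace $W$ by $V'\cup_N W_1$. Since $2q+1-k\geq q+1$, the new bordism has one handle fewer of index at most $q$. Reorder the handles and repeat. After finitely many steps every handle has index at least $q+1$. The reversed bordism, from $\emptyset$ to $M$, then has handles of index at most $q+1=n$.
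\end{proof}

\begin{Remark}
The proof in \cite{BCS} makes $W\to B$ a $(q+1)$-equivalence, assuming that $B$ has a finite $(q+1)$-skeleton. This assumption need not hold for $B^{q-1}_\zeta$, which for $q=2$ can be $K(\pi,1)\times BSU$ with $\pi$ any finitely presented group. The same point arises for positive scalar curvature, where it is settled by a more careful use of surgery and finite generation \cite{HJ,SZ}. In Proposition~\ref{prop:stable} it does not arise.
\end{Remark}

\subsection{Stable and unstable fillings}

Complex structures on vector bundles will be orthogonal. An almost contact structure $\varphi$ on $M$ is the same as a complex structure $J_\varphi$ on $\R v\oplus TM$: the vector $J_\varphi v$ is the unit normal of the complex hyperplane field. When $M=\del W$, we take $v$ to be the outward normal.

\begin{Definition}[Stable and almost complex fillings]
A stable filling of $(M,\varphi)$ is a compact manifold $W$ with $\del W=M$, together with a complex structure $J$ on $TW\oplus\R^{2r}$, for some $r\geq0$, which equals $J_\varphi\oplus i$ over $M$. If $r=0$, it is an almost complex filling.
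\end{Definition}

Let $W$ be a connected stable filling, oriented by $J$. Over $M$, the vector $v$ and the standard basis of $\C^r$ form a complex $(r+1)$-frame. The obstruction to extending this frame over $W$ is a relative Chern class in $H^{2n}(W,M)$, and we write $c(W)\in\Z$ for its value on the fundamental class. It is unchanged by stabilising $J$ or deforming $J$ relative to $M$. The \emph{defect} of $W$ is
\[ \delta(W):=(-1)^n\bigl(\chi(W)-c(W)\bigr). \]

\begin{Lemma}\label{lem:euler}
The defect is even. If it is zero, then $J_\varphi$ extends to an almost complex structure on $W$.
\end{Lemma}

\begin{proof}
We may assume $r\geq1$. Write $TW\oplus\R^{2r}=U\oplus\an{e_1,e_2}$, where $U=TW\oplus\R^{2r-2}$. Then $s:=Je_1$ is a section of the sphere bundle $\Sigma$ of $U\oplus\an{e_2}$, and $s=e_2$ over $M$. A homotopy from $s$ to $e_2$ relative to $M$ can be covered by rotations of $U\oplus\an{e_2}$ which are the identity over $M$. Conjugating by these rotations deforms $J$ into $J'\oplus i$, with $J'$ a complex structure on $U$. So such a homotopy lowers $r$ by one. The fibre of $\Sigma$ is $S^{2n+2r-2}$, so the homotopy exists whenever $r>1$.

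Now let $r=1$. The only obstruction to the homotopy is an integer
\[ d\in H^{2n}\bigl(W,M;\pi_{2n}(S^{2n})\bigr)\cong\Z. \]
Pull back the vertical tangent bundle of $\Sigma$ by the two sections. From $e_2$ we obtain $TW$, whose Euler number relative to $v$ is $\chi(W)$. From $s$ we obtain the complex bundle $E=\an{e_1,Je_1}^\perp$. Since $E\oplus\C e_1=(TW\oplus\R^2,J)$, its Euler number relative to $v$ is $c(W)$. Deform $s$ relative to $M$ so that it agrees with $e_2$ outside a ball. Over the ball the two sections fit together to a map $S^{2n}\to S^{2n}$ of degree $\pm d$, and the two Euler numbers differ by that of the pull-back of $TS^{2n}$ under this map. Hence $\chi(W)-c(W)=\pm2d$, which proves both claims.
\end{proof}

We change the defect by connected sums. Call a closed stably complex $2n$-manifold $X$ a \emph{block} if it is built from one $0$-handle, some number $b(X)$ of $n$-handles, and one $2n$-handle. If $W$ is an $n$-handlebody, then so is $W\# X$: replace a $0$-handle of $W$ by the complement of the top handle of $X$. The stable tangent bundle of a connected sum is pulled back from the wedge of the summands. So $W\# X$ is again a stable filling of $(M,\varphi)$, and $c(W\# X)=c(W)+c_n[X]$. Therefore
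\begin{equation}\label{eq:sum}
\delta(W\# X)=\delta(W)+b(X)-(-1)^n c_n[X].
\end{equation}
In particular the block $S^n\times S^n$, with the structure given by a stable framing, raises the defect by $2$. It remains to find a block which lowers it.

\begin{Lemma}\label{lem:block}
For every $n\geq3$ there is a block $X$ with $(-1)^nc_n[X]>b(X)$.
\end{Lemma}

\begin{proof}
Passing from $X$ to its negative $-X$ in complex bordism changes the sign of $c_n[X]$, so it is enough to achieve $|c_n[X]|>b(X)$.

Let $n$ be odd. By Bott's theorems \cite{Bo,Hu}, there is a complex bundle $\xi$ over $S^{2n}$ with $c_n(\xi)\neq0$, and $\pi_{2n}(BO)$ has order at most two. Thus $\xi\oplus\xi$ is stably trivial as a real bundle, and so defines a stable complex structure on $X=S^{2n}$. It has $c_n[X]\neq0=b(X)$.

Let $n=2m$, where $m\geq2$. The $E_8$-plumbing of eight copies of the tangent disc bundle of $S^n$ has one $0$-handle and eight $n$-handles. It is parallelisable, has signature $8$, and its boundary is a homotopy sphere \cite[Chapter V]{Br}. The group of homotopy $(2n-1)$-spheres is finite \cite{KM}, so for some $\ell\geq1$ the boundary connected sum of $\ell$ copies has boundary $S^{2n-1}$. Attach a $2n$-handle to obtain a closed manifold $Y$. As $Y$ is parallelisable outside a disc, $TY$ is the pull-back of a bundle $\xi$ over $S^{2n}$ by a map of degree one. The signature theorem \cite[\S1.5 and Theorem 8.2.2]{Hi} therefore reads $8\ell=s_m\,p_m[Y]$, where $s_m$ is the coefficient of $p_m$ in the $L$-polynomial $L_m$. By Euler's formula for the Bernoulli numbers $B_m$,
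\[ 0<s_m=\frac{2^{2m}(2^{2m-1}-1)B_m}{(2m)!}
=\frac{2^{2m}-2}{\pi^{2m}}\sum_{j\geq1}\frac1{j^{2m}}
<2\Bigl(\frac23\Bigr)^{4}<\frac12 . \]
Hence $p_m[Y]>16\ell$.

Put $X=Y\# Y$. Its stable tangent bundle is $g_1^*\xi\oplus g_2^*\xi$ for two maps $g_1,g_2\colon X\to S^{2n}$ of degree one. These maps are homotopic by Hopf's theorem, so the bundle is the real bundle underlying $g_1^*(\xi\otimes\C)$. This makes $X$ a block with $b(X)=16\ell$. Since $c_{2m}(\xi\otimes\C)=(-1)^mp_m(\xi)$, we have $|c_n[X]|=p_m[Y]>b(X)$.
\end{proof}

\begin{Proposition}[Unstable filling]\label{prop:unstable}
If $(M,\varphi)$ has a stable filling which is an $n$-handlebody, then it has an almost complex filling which is an $n$-handlebody.
\end{Proposition}

\begin{proof}
Treating components separately, we may assume that the stable filling $W$ is connected. By \eqref{eq:sum}, connected sum with enough copies of the block of Lemma~\ref{lem:block} gives $\delta\leq0$. The defect is even, so we can then add $-\delta/2$ copies of $S^n\times S^n$ to make it zero. Now apply Lemma~\ref{lem:euler}.
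\end{proof}

\section{Stein fillings and bordism}\label{sec:stein}

\subsection{Eliashberg's theorem}

A \emph{Stein domain} is a compact complex manifold with a strictly plurisubharmonic function having the boundary as its regular maximal level set. A \emph{Stein filling} of $(M,\varphi)$ is a Stein domain $(W,J)$ with $\del W=M$ such that $J|_M$ is homotopic to $J_\varphi$. The complex tangencies of $M$ then form a contact structure in the homotopy class of $\varphi$. The one result we need from complex geometry is the following.

\begin{Theorem}[{\cite{El}, \cite[Theorem 8.15]{CE}}]\label{thm:el}
Let $n\geq3$. Every almost complex structure on a $2n$-dimensional $n$-handlebody is homotopic to the complex structure of a Stein domain.
\end{Theorem}

Conversely, a Stein domain of real dimension $2n$ is an $n$-handlebody, because the critical points of a strictly plurisubharmonic Morse function have index at most $n$.

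\subsection{The Filling Theorem}

We can now prove the expanded form of Theorem~\ref{thm:main}, as stated in \cite[Section 3]{BCS}.

\begin{Theorem}[Filling Theorem]\label{thm:filling}
Let $(M,\varphi)$ be a closed almost contact manifold of dimension $2q+1\geq5$, with stable normal complex structure $\zeta$. The following are equivalent.
\begin{enumerate}
\item $(M,\varphi)$ has a Stein filling.
\item Every lift $\bz\colon M\to B^{q-1}_\zeta$ of $\zeta$ which is a $q$-equivalence satisfies
\[ [M,\bz]=0\in\Omega_{2q+1}(B^{q-1}_\zeta;\eta^{q-1}_\zeta). \]
\item For some fibration $\eta\colon B\to BU$, some lift $\bz\colon M\to B$ of $\zeta$ is a $q$-equivalence and satisfies $[M,\bz]=0\in\Omega_{2q+1}(B;\eta)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Let $W$ be a Stein filling. Its complex structure gives a stable normal complex structure $\zeta_W\colon W\to BU$, which after a homotopy extends $\zeta$. Turning its handles upside down shows that, up to homotopy, $W$ is obtained from $M$ by attaching cells of dimension at least $q+1$. By the exact homotopy sequence, the fibre $F$ of $\eta^{q-1}_\zeta$ has $\pi_j(F)=0$ for $j\geq q$. So $\bz$ extends, cell by cell, to a lift of $\zeta_W$. This lift makes $W$ a null-bordism of $(M,\bz)$.

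$(2)\Rightarrow(3)$: Use the Postnikov factorisation of $\zeta$.

$(3)\Rightarrow(1)$: By Proposition~\ref{prop:stable}, $(M,\bz)$ bounds a $B$-manifold $W$ which is an $n$-handlebody. The $B$-structure gives a complex structure on the stable normal bundle of $W$ extending $\zeta$. Hence it gives one on the stable tangent bundle whose restriction to $M$ is homotopic to the stabilisation of $J_\varphi$. After a homotopy in a collar, $W$ is a stable filling of $(M,\varphi)$. Proposition~\ref{prop:unstable} provides an almost complex filling which is an $n$-handlebody, and Theorem~\ref{thm:el} deforms it into a Stein filling of $(M,\varphi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. \textbf{70} (1959), 313--337.

\bibitem{BCS} J. Bowden, D. Crowley and A. I. Stipsicz, \emph{The topology of Stein fillable manifolds in high dimensions I}, Proc. London Math. Soc. \textbf{109} (2014), 1363--1401; arXiv:1306.2746.

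\bibitem{Br} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem{DG} F. Ding and H. Geiges, \emph{$E_8$-plumbings and exotic contact structures on spheres}, Int. Math. Res. Not. (2004), 3825--3837; arXiv:math/0403358.

\bibitem{El} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem{Ge} H. Geiges, \emph{Applications of contact surgery}, Topology \textbf{36} (1997), 1193--1220.

\bibitem{GS} R. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, AMS, 1999.

\bibitem{HJ} F. Hebestreit and M. Joachim, \emph{Twisted spin cobordism and positive scalar curvature}, arXiv:1311.3164.

\bibitem{Hi} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

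\bibitem{Hu} D. Husemoller, \emph{Fibre bundles}, 3rd ed., Springer, 1994.

\bibitem{Ka} P. J. Kahn, \emph{Obstructions to extending almost $X$-structures}, Illinois J. Math. \textbf{13} (1969), 336--357.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{Mi61} J. Milnor, \emph{A procedure for killing homotopy groups of differentiable manifolds}, Proc. Sympos. Pure Math. III, AMS, 1961, 39--55.

\bibitem{Mi65} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Mo} S. Morita, \emph{A topological classification of complex structures on $S^1\times\Sigma^{2n-1}$}, Topology \textbf{14} (1975), 13--22.

\bibitem{Sa} H. Sato, \emph{Remarks concerning contact manifolds}, T\^ohoku Math. J. \textbf{29} (1977), 577--584.

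\bibitem{SZ} T. Schick and V. F. Zenobi, \emph{Positive scalar curvature due to the cokernel of the classifying map}, SIGMA \textbf{16} (2020), 129; arXiv:2006.15965.

\bibitem{St} R. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{Su} W. A. Sutherland, \emph{A note on almost complex and weakly complex structures}, J. London Math. Soc. \textbf{40} (1965), 705--712.

\bibitem{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem{Wa60} A. H. Wallace, \emph{Modifications and cobounding manifolds}, Canadian J. Math. \textbf{12} (1960), 503--528.

\bibitem{Wa62} A. H. Wallace, \emph{A geometric method in differential topology}, Bull. Amer. Math. Soc. \textbf{68} (1962), 533--542.

\end{thebibliography}

\end{document}
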